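\documentclass[twocolumn,prb,amsmath,amssymb]{revtex4}

\begin{document}

\title{Cooperative length at the twist glass transition bounded by NMR relaxation:\\
sharp inequalities and their application to poly({\it para}-phenylene)}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The proton relaxation of poly({\it para}-phenylene) [PPP] has been assigned to one-dimensional twist diffusion and to three-dimensional XY critical dynamics by means of approximate spectral densities.
We replace these approximations by exact inequalities.
For local relaxational dynamics with detailed balance, with arbitrary anharmonicity and disorder, the local spectral density $J$ and the static point-to-set correlation $q$ satisfy $\int_0^\infty r\,q(r)\,dr\le 2DJ(0)$.
Here $D$ is a bare diffusion constant, and the factor 2 is optimal.
A corresponding bound holds at every frequency.
The local correlation time grows at least as the square of the point-to-set length, which improves the linear bound of Montanari and Semerjian.
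At a three-dimensional critical point, $T_1^{-1}\sim(T-T_g)^{-\zeta}$ and $T_1^{-1}\sim\omega^{-a}$ require $\zeta\ge\nu(1-\eta)$ and $a\ge(1-\eta)/2$.
If the value $\zeta=0.66$ reported for PPP is a zero-frequency critical exponent accurate to $0.02$, it excludes the Heisenberg and Ising spin-glass classes for all such dynamics.
\end{abstract}

\maketitle

\section{Introduction}

The twist between adjacent rings is a soft degree of freedom of a $\pi$-conjugated backbone, and it can freeze in a glass transition of its own.
Asakawa {\it et al.}\cite{Asakawa} reported such a transition in poly({\it para}-phenylene) [PPP] at $T_g=295$ K, and a similar one was later found in a polythiophene.\cite{Yazawa}
For PPP they observed $T_1^{-1}\sim\omega^{-1/2}$ and inferred that cooperative regions grow in one dimension.
They also found $T_1^{-1}\sim(T-T_g)^{-\zeta}$ with $\zeta=0.66$.
They proposed the three-dimensional XY class, but left the Ising and Heisenberg classes open.

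The theory behind this assignment was developed for incommensurate crystals.
The van Hove approximation gives $\zeta=2\gamma-3\nu=\nu(1-2\eta)$.
Kaufmann, Schwabl and T\"auber\cite{Kaufmann} used dynamic scaling for a homogeneous relaxational model and obtained $\zeta=\nu(z-1-\eta)$, where $z$ is the dynamic exponent.
Neither description is guaranteed in an amorphous polymer, whose couplings and mobilities vary from ring to ring.

Exact results are of two kinds.
The first concerns global relaxation times.
The classical inequality\cite{Halperin} $z\ge2-\eta$ has been raised to $z\ge2$ by Masaoka, Soejima and Watanabe,\cite{Masaoka} using a theorem of Gosset and Huang;\cite{GH} see also Lemm and Lucia.\cite{Lemm}
These recent works bound the spectral gap, which is the slowest rate in the whole sample.
They do not bound the weight of the slow modes in a local observable, and it is this weight that determines $T_1$.
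In a disordered solid, rare regions can also close the gap far from any transition.

The second kind is local.
Montanari and Semerjian\cite{MS} proved $\tau\ge{\rm const}\times\ell$, where $\tau$ is the correlation time of one site and $\ell$ is the point-to-set length.
This length measures static order of any type, including amorphous order.\cite{BB}
They suggested that the best possible power of $\ell$ is probably 2.
We know of no proof of this.

In this article we prove the quadratic law and obtain it with optimal constants in terms of the spectral density measured by NMR.
No gap, translation invariance or dynamic scaling is needed.
We then derive bounds on the NMR exponents and compare them with the values published for PPP.
No new measurements are reported.

The tools have known origins.
Squaring a weighted sum of local operators and using the positivity of distant cross terms goes back to Knabe and to Gosset and Mozgunov.\cite{Knabe}
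We also use the commutator identity familiar from Helffer and Sj\"ostrand,\cite{HS} an analogue of the IMS localization formula,\cite{CFKS} and the exponential weights of Davies.\cite{Davies}
The new step is to localize the resolvent of a single observable, and to use the result as a trial function for its point-to-set correlation.

\section{Models and Methods}

\subsection{Twist Dynamics}

Consider finitely many rings $i$ with orientations $\phi_i$ and mutual distances $r_{ij}$.
Any metric may be used.
The equilibrium weight is $e^{-U(\phi)}$, where $U$ contains all intrachain and interchain energies in units of $k_BT$.
We write $(u,v)=\langle uv\rangle$ and $\|u\|^2=(u,u)$ for equilibrium averages.
Observables evolve by $e^{-tH}$ with $H=\sum_ih_i$, where $h_i$ moves ring $i$.
Two types of motion are treated.

{\it Rotational diffusion.}
The $\phi_i$ are angles, $U$ and the observables are smooth, and
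\begin{equation}
h_i=\Gamma_i\,\partial_i^\dagger\partial_i,\qquad
\partial_i^\dagger=-\partial_i+(\partial_iU),
\end{equation}
with arbitrary constants $\Gamma_i>0$.
For $i\ne j$ we put
\begin{equation}
\kappa_{ij}=\sqrt{\Gamma_i\Gamma_j}\,\max_\phi|\partial_i\partial_jU|.
\end{equation}
We also admit the harmonic case, with real $\phi_i$, a positive definite quadratic $U$, and polynomial observables.

{\it Jumps between wells.}
Each $\phi_i$ is a pseudospin with finitely many values, and $U=+\infty$ is allowed.
Here
\begin{equation}
(h_iu)(\phi)=\sum_{\phi'}k_i(\phi\to\phi')\,[u(\phi)-u(\phi')],
\end{equation}
where $\phi'$ differs from $\phi$ only at $i$.
The rates $k_i$ obey detailed balance and sum to at most $W_i$.
They depend only on ring $i$ and its neighbors, the neighbor relation being symmetric.
Rates may vanish, so kinetic constraints are included.
We put $\kappa_{ij}=2\sqrt{W_iW_j}$ for neighbors and $\kappa_{ij}=0$ otherwise.

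In both cases $h_i$ is symmetric and nonnegative, and it annihilates functions that do not depend on $\phi_i$.
The operators $e^{-tH}$ and $(H+\omega)^{-1}$, $\omega>0$, preserve the stated classes of observables.
The microscopic constant that enters our bounds is
\begin{equation}
D=\frac12\max_i\sum_{j\ne i}\kappa_{ij}r_{ij}^2 ,
\label{D}
\end{equation}
which we take to be positive.
For a uniform harmonic chain it is the usual twist diffusion constant.
It contains only bare mobilities and couplings, and an increase of friction on cooling lowers it.

We say that the model has range $R$ if $\kappa_{ij}=0$ for $r_{ij}>R$ and $U$ is a sum of terms involving sets of diameter at most $R$.
Finite range is assumed only where stated.

\subsection{Spectral Density}

Let $f$ be a real observable of zero mean that depends on a set $S$ of rings.
Its correlation function is
\begin{equation}
C(t)=(f,e^{-tH}f)=\sum_kw_ke^{-\lambda_kt},
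\end{equation}
with $w_k>0$ and $\lambda_k\ge0$.
Its spectral density and the spectral weight below $\omega$ are
\begin{align}
J(\omega)&=\sum_k\frac{w_k\lambda_k}{\lambda_k^2+\omega^2},\\
\Phi(\omega)&=\int_0^\omega J(\omega')\,d\omega'
=\sum_kw_k\arctan\frac{\omega}{\lambda_k}.
\end{align}
A frozen component, $\lambda_k=0$, is counted as a delta function in $J$.
It adds $\pi w_k/2$ to $\Phi$ and makes $J(0)=\infty$.

For protons, $f$ is the fluctuation of the real or imaginary part of a dipolar coupling.
In the standard weak-collision theory, $T_1^{-1}$ is a sum of the corresponding $J(\omega)$ and $J(2\omega)$ with positive coefficients.\cite{Abragam}
A lower bound on one $J$ is therefore a lower bound on the relaxation rate.

\subsection{Static Correlations}

Let $\rho_i$ be the distance from ring $i$ to $S$.
For $r>0$, let $\Pi_r$ be the equilibrium average over the cavity $\rho_i<r$, with all other rings held fixed.
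It is an orthogonal projection.
The point-to-set correlation\cite{BB,MS} is
\begin{equation}
q(r)=\|\Pi_rf\|^2 .
\end{equation}
This is the part of the variance of $f$ that is fixed by the rings outside the cavity.
Since $(v,h_iu)=(h_iv,u)=0$ whenever $v$ does not depend on $\phi_i$,
\begin{equation}
\Pi_rh_iu=0\qquad(\rho_i<r).
\label{kill}
\end{equation}

The function $q$ also bounds pair correlations.
Suppose the range is $R$, and let $f'$ be a second observable of zero mean, supported at a distance of at least $2r+R$ from $S$.
The two cavities do not interact, so their projections $\Pi_r$ and $\Pi_r'$ commute.
Moreover $\Pi_r'f=f$ and $\Pi_rf'=f'$.
Hence $(f,f')=(\Pi_r'f,\Pi_rf')=(\Pi_rf,\Pi_r'f')$, and
\begin{equation}
|\langle ff'\rangle|\le\tfrac12\,[\,q(r)+q'(r)\,].
\label{pair}
\end{equation}

\section{Results and Discussion}

\subsection{Relaxation Rate and Static Correlation}

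Our main result is that, for every model of Sec.~II, every $r>0$ and every $\omega\ge0$,
\begin{gather}
q(r)\le\Phi(\omega)+\frac{D}{r^2}\,J(\omega),
\label{main1}\\
\int_0^\infty r\,[\,q(r)-\Phi(\omega)\,]_+\,dr\le2D\,J(\omega),
\label{main2}\\
q(r)\le\left[\frac1{C(0)}+\frac{r^2}{DJ(0)}\right]^{-1}.
\label{main3}
\end{gather}
Here $[y]_+=\max(y,0)$.
The derivation has four steps.

First, for any observable $u$ put $e_i=(u,h_iu)\ge0$.
We claim that
\begin{equation}
(h_iu,h_ju)\ge-\kappa_{ij}\sqrt{e_ie_j}\qquad(i\ne j).
\label{cross}
\end{equation}
For rotational diffusion, $[\partial_i,\partial_j^\dagger]=\partial_i\partial_jU$ gives
\begin{equation}
\frac{(h_iu,h_ju)}{\Gamma_i\Gamma_j}
=\|\partial_i\partial_ju\|^2
+\langle(\partial_i\partial_jU)\,\partial_iu\,\partial_ju\rangle .
\end{equation}
As $e_i=\Gamma_i\|\partial_iu\|^2$, the Schwarz inequality yields Eq.~(\ref{cross}).
For jumps, if $i$ and $j$ are not neighbors, neither move alters the rates of the other.
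Then $h_i$ and $h_j$ commute, and their product is nonnegative.
If they are neighbors, we use $0\le h_i\le2W_i$, which gives $\|h_iu\|^2\le2W_ie_i$, and again the Schwarz inequality.

Second, take real weights $g_i$ and put $v=\sum_ig_ih_iu$.
Inserting $2g_ig_j=g_i^2+g_j^2-(g_i-g_j)^2$ gives
\begin{align}
\|v\|^2={}&\sum_ig_i^2\,(h_iu,Hu)\nonumber\\
&-\frac12\sum_{i\ne j}(g_i-g_j)^2\,(h_iu,h_ju).
\end{align}
By Eq.~(\ref{cross}), $\sqrt{e_ie_j}\le(e_i+e_j)/2$ and $\kappa_{ij}=\kappa_{ji}$,
\begin{align}
\|v\|^2&\le\sum_ig_i^2\,(h_iu,Hu)+B,\label{loc}\\
B&=\frac12\sum_ie_i\sum_{j\ne i}\kappa_{ij}(g_i-g_j)^2 .\label{B}
\end{align}

Third, fix $\omega>0$ and choose $u=(H+\omega)^{-1}f$, so that $Hu=f-\omega u$.
Define
\begin{equation}
L(\omega)=\omega\,(f,u)=\sum_k\frac{w_k\,\omega}{\lambda_k+\omega}.
\end{equation}
Then $(f,Hu)=C(0)-L$, and
\begin{equation}
\sum_ie_i=\sum_k\frac{w_k\lambda_k}{(\lambda_k+\omega)^2}=L'(\omega).
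\end{equation}
Comparing term by term, and using $y/(1+y)\le\arctan y$ for $y\ge0$, we have
\begin{equation}
L(\omega)\le\Phi(\omega),\qquad L'(\omega)\le J(\omega).
\label{LJ}
\end{equation}

Let the weights equal a constant $c$ on $S$ and vanish for $\rho_i\ge r$.
Equation~(\ref{kill}) gives $\Pi_rv=0$, and therefore $q(r)\le\|f-v\|^2$.
For $i\notin S$ we have $(h_iu,f)=(u,h_if)=0$.
Consequently $(f,v)=c\,(f,Hu)$, and
\begin{equation}
\sum_ig_i^2\,(h_iu,Hu)=c^2(f,Hu)-\omega\sum_ig_i^2e_i .
\end{equation}
The last term can be dropped in an upper bound.
Expanding $\|f-v\|^2$ and using Eq.~(\ref{loc}), we obtain
\begin{equation}
q(r)\le C(0)-(2c-c^2)\,[C(0)-L]+B .
\label{master}
\end{equation}

Fourth, we choose the weights.
For $g_i=c\,[1-\rho_i/r]_+$, the triangle inequality $|\rho_i-\rho_j|\le r_{ij}$ gives $B\le c^2DL'/r^2$.
With $c=1$,
\begin{equation}
q(r)\le L(\omega)+\frac{D}{r^2}L'(\omega),
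\label{laplace}
\end{equation}
and Eq.~(\ref{main1}) follows from Eq.~(\ref{LJ}).

For Eq.~(\ref{main2}) take $g_i=[1-\rho_i^2/r^2]_+$.
Equations~(\ref{LJ}) and (\ref{master}) give $[q(r)-\Phi]_+\le B$.
If $\rho_i<\rho_j$, the Schwarz inequality gives
\begin{align}
(g_i-g_j)^2&=\Big(\int_{\rho_i}^{\rho_j}\frac{2s}{r^2}\,{\bf 1}_{s<r}\,ds\Big)^2\nonumber\\
&\le(\rho_j-\rho_i)\int_{\rho_i}^{\rho_j}\frac{4s^2}{r^4}\,{\bf 1}_{s<r}\,ds .
\end{align}
Since $\int_s^\infty4s^2r^{-3}dr=2$, we find $\int_0^\infty r\,(g_i-g_j)^2dr\le2r_{ij}^2$.
The $e_i$ do not depend on $r$.
Hence $\int_0^\infty rB\,dr\le2DL'\le2DJ$, which is Eq.~(\ref{main2}).

At $\omega=0$ the statements are trivial if $J(0)=\infty$.
Otherwise $L\to0$ as $\omega\to0$, while $L'\le J(0)$.
Equations~(\ref{main1}) and (\ref{main2}) then follow by taking this limit.
With the linear weights, Eq.~(\ref{master}) becomes
\begin{equation}
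q(r)\le(1-c)^2C(0)+c^2DJ(0)/r^2 ,
\end{equation}
and the minimum over $c$ is Eq.~(\ref{main3}).
This completes the derivation.

\subsection{Harmonic Chain and Optimality}

The constants cannot be improved.
Take rings $i=0,\dots,n$ at unit spacing, with $n\ge2$, $\Gamma_i=1$ and $f=\phi_0$.
For positive numbers $p_i$ put $\psi_i=\phi_i/p_i$ and
\begin{equation}
U=\frac{p_0}2\,\psi_0^2+\frac12\sum_{i=0}^{n-1}p_ip_{i+1}(\psi_{i+1}-\psi_i)^2 .
\end{equation}
Here $\partial_i\partial_{i+1}U=-1$, so $D=1$.

In equilibrium $\psi_i$ is a Gaussian random walk, and $\langle\phi_0\psi_i\rangle=1$ for every $i$.
For integer $r$ between 1 and $n$ we thus have $\Pi_rf=\psi_r/\langle\psi_r^2\rangle$.
Also $u=\sum_ip_i\phi_i$ solves $Hu=\sum_i\partial U/\partial\psi_i=f$, so that $J(0)=\sum_i\|\partial_iu\|^2$.
Therefore
\begin{equation}
\frac1{q(r)}=\frac1{p_0}+\sum_{i=0}^{r-1}\frac1{p_ip_{i+1}},\qquad
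J(0)=\sum_{i=0}^np_i^2 .
\end{equation}

For constant $p_i=p$, we get $1/q(n)=1/p+n/p^2$.
Equation~(\ref{main3}) asserts $1/q(n)\ge1/p+n^2/[(n+1)p^2]$.
The ratio of the two sides tends to 1 as $n\to\infty$, uniformly in $p$.
At fixed $p$ the same is true of Eq.~(\ref{main1}) with $\omega=0$.

For $p_i=(i+1)^{-1/2}$, we get $1/q(r)=r^2/2+O(r)$.
Then $\int r\,q\,dr=2\ln n+O(1)$ and $J(0)=\ln n+O(1)$.
The factor 2 in Eq.~(\ref{main2}) is therefore optimal.

\subsection{Correlation Time and Cooperative Length}

In the time domain the bound reads
\begin{equation}
\sqrt{q(r)}\le\sqrt{C(t)}+\frac{\sqrt{C(0)\,Dt}}{r}\qquad(r,t>0).
\label{time}
\end{equation}
To derive it, note that $C$ is nonincreasing, so
$L=\omega\int_0^\infty e^{-\omega s}C(s)\,ds\le\omega tC(0)+C(t)$.
Also $L'\le L/\omega$ term by term.
Equation~(\ref{laplace}) then gives
\begin{equation}
q(r)\le\Big(1+\frac{D}{\omega r^2}\Big)\,[\,\omega tC(0)+C(t)\,],
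\end{equation}
and minimizing over $\omega$ gives Eq.~(\ref{time}).

We now compare with Montanari and Semerjian.\cite{MS}
Their spins take $m\ge2$ values and are updated at unit rate.
Each spin enters at most $\Delta$ interactions, each involving at most $\Delta$ spins.
In the graph metric this gives $D\le\Delta^2$.

Their time $\tau(\epsilon)$ is the first at which $C(t)\le\epsilon$ for all functions of a given spin that are bounded by 1.
Their length $\ell(\epsilon)$ is the least integer $\ell\ge0$ such that all these functions have covariance at most $\epsilon$ with all functions, bounded by 1, of the spins farther away than $\ell$.
They proved $\tau(\epsilon)\ge\ell(m\sqrt{2\epsilon})/(2e\Delta^2)$ when this length exceeds $\log_2(2/\epsilon)$.

Let $\ell=\ell(2\sqrt\epsilon)\ge1$.
By minimality of $\ell$ and the Schwarz inequality, some centered function $f$ of the spin has $C(0)\le1$, $C(\tau(\epsilon))\le\epsilon$ and $\sqrt{q(\ell)}>2\sqrt\epsilon$.
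Equation~(\ref{time}) at $r=\ell$ and $t=\tau(\epsilon)$ yields
\begin{equation}
\tau(\epsilon)\ge\frac{\epsilon}{\Delta^2}\;\ell(2\sqrt\epsilon)^2 .
\label{MSnew}
\end{equation}
This is the quadratic law, for the whole class of models that they considered.

For range $R$, the last term of Eq.~(\ref{time}) can be replaced by a Gaussian tail.
For every $\theta>0$, with $\Lambda=D\theta^2e^{2\theta R}$,
\begin{equation}
q(r)\le2C(2t)+t\,(f,Hf)\,e^{2\Lambda t-2\theta r}.
\label{cone}
\end{equation}
To see this, apply Eq.~(\ref{loc}) to $u_s=e^{-sH}f$ with the weights $g_i=\exp(-\theta[r-\rho_i]_+)$.
Write $v_s=\sum_ig_ih_iu_s$ and $E(s)=\sum_ig_i^2(u_s,h_iu_s)$.
For $r_{ij}\le R$ we have $|g_i-g_j|\le g_i\theta r_{ij}e^{\theta R}$, so $B\le\Lambda E$.
Therefore
\begin{equation}
E'(s)=-2\sum_ig_i^2(h_iu_s,Hu_s)\le-2\|v_s\|^2+2\Lambda E(s).
\end{equation}
Since $E\ge0$ and $E(0)=e^{-2\theta r}(f,Hf)$, integration gives
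\begin{equation}
2\int_0^t\|v_s\|^2ds\le e^{2\Lambda t-2\theta r}(f,Hf).
\end{equation}
The weights equal 1 outside the cavity, so $\Pi_rHu_s=\Pi_rv_s$ by Eq.~(\ref{kill}).
Thus $\Pi_rf=\Pi_ru_t+\int_0^t\Pi_rv_s\,ds$.
It follows that $q(r)\le2\|u_t\|^2+2t\int_0^t\|v_s\|^2ds$, and $\|u_t\|^2=C(2t)$ gives Eq.~(\ref{cone}).

Suppose that in the thermodynamic limit $q(r)\ge{\rm const}\times r^{-x}$ at large $r$.
Choose $\theta=r/(2Dt)$ and $r^2=(x+3)Dt\ln t$.
The last term of Eq.~(\ref{cone}) is then $t^{-(x+1)/2+o(1)}$, which is negligible against $q(r)$.
Hence, at all large times,
\begin{equation}
C(t)\ge{\rm const}\times(t\ln t)^{-x/2}.
\label{tail}
\end{equation}
If dynamic scaling holds, $C(t)\sim t^{-x/z}$ with $x>0$, this reproduces the known\cite{Masaoka} $z\ge2$.
Equation~(\ref{tail}) itself needs no such hypothesis.

\subsection{Relaxation Rate and Critical Behavior}

Consider a statistically homogeneous sample in $d$ dimensions.
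Let it have range $R$, and let $D$ now denote a bound on Eq.~(\ref{D}) that is uniform in the disorder and in $T$ near $T_g$.
A bar denotes the average over sites and disorder, which proton spin diffusion performs on the rates.
Equation~(\ref{main1}) is linear and can be averaged.
Its constants do not depend on the sample size.
We take the thermodynamic limit, assumed to exist, at fixed $\omega>0$, and then let $\omega\to0$ where needed.

Let $G(r)$ be the supremum of $\overline{|\langle ff'\rangle|}$ over translates $f'$ of $f$ at distance at least $r$.
Equation~(\ref{pair}) gives $\bar q(r)\ge G(2r+R)$.
Our only critical hypothesis is static:
\begin{equation}
G(r)\ge b\,r^{-x}\quad(r_0\le r\le\xi),\qquad x=d-2+\eta,
\label{static}
\end{equation}
where $b$ and $r_0$ are positive constants and $\xi\sim(T-T_g)^{-\nu}$.
It expresses that the dipolar coupling has a component linear in the order parameter, as in the direct process assumed in earlier work.\cite{Asakawa,Kaufmann}

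Put $\omega=0$ and $r=(\xi-R)/2$ in Eq.~(\ref{main1}).
This gives $\bar J(0)\ge b\,(\xi-R)^2\xi^{-x}/(4D)$.
If $\bar J(0)\sim(T-T_g)^{-\zeta}$, then
\begin{equation}
\zeta\ge\nu\,(4-d-\eta).
\label{zeta}
\end{equation}
In three dimensions this exceeds the van Hove value by $\nu\eta$.
When $\eta>0$, no choice of mobilities or kinetic constraints can produce the van Hove exponent.

Next suppose that there is no frozen component above $T_g$, and that $\bar J(\omega)\le A\omega^{-a}$ for $0<\omega\le\omega_0$, with $0\le a<1$.
Then $\bar\Phi(\omega)\le A\omega^{1-a}/(1-a)$.
Equation~(\ref{main1}) at $\omega=D/r^2$ gives
\begin{equation}
\bar q(r)\le\frac{2-a}{1-a}\,A\Big(\frac{D}{r^2}\Big)^{1-a}
\qquad(r^2\ge D/\omega_0).
\label{decay}
\end{equation}
If $A$ and $\omega_0$ can be kept fixed as $T\to T_g$, comparison with Eq.~(\ref{static}) requires $x\ge2(1-a)$, that is,
\begin{equation}
a\ge\tfrac12\,(4-d-\eta).
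\label{a}
\end{equation}

Table~\ref{tab} evaluates both bounds.
For the spin glass, $\eta$ describes the decay of $\overline{\langle ff'\rangle^2}$.
Hypothesis (\ref{static}) still applies, because $|\langle ff'\rangle|\ge\langle ff'\rangle^2$ for Ising spins.

\begin{table}
\caption{Published numerical estimates of static exponents in $d=3$ (rounded), the van Hove value $\zeta_{\rm vH}=\nu(1-2\eta)$, and the lower bounds of Eqs.~(\ref{zeta}) and (\ref{a}).}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccccc}
Class&$\nu$&$\eta$&$\zeta_{\rm vH}$&$\zeta\ge$&$a\ge$\\
\hline
Ising\cite{Kos}&0.6300&0.0363&0.584&0.607&0.482\\
XY\cite{HasXY}&0.6717&0.0381&0.621&0.646&0.481\\
Heisenberg\cite{HasH}&0.7116&0.0378&0.658&0.685&0.481\\
Diluted Ising\cite{RIM}&0.683&0.036&0.634&0.658&0.482\\
Ising spin glass\cite{Janus}&2.56&$-0.39$&--&3.56&0.695\\
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{$^1$H Relaxation in PPP}

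The inequalities above are exact for the stated models.
Their use for PPP is conditional.
It requires overdamped twist motion in equilibrium above $T_g$, and it requires the reported power laws\cite{Asakawa} to be asymptotic.

The two reported laws must also be examined separately.
The exponent $\zeta$ was fitted between $T_g+20$ K and $T_g+60$ K in the fast-motion limit, where the rate is independent of frequency.
The $\omega^{-1/2}$ law, however, was also seen at 333 K, inside this interval.
The two descriptions cannot both apply to the same component of the relaxation.

First, suppose that $\zeta=0.66$ describes $\bar J(0)$ for the critical component.
Then $\nu(1-\eta)\le0.66$.
The Ising spin glass misses this condition by a factor of five.
The Heisenberg class gave the closest van Hove value, but it requires $\zeta\ge0.685$.
It is therefore excluded if the experimental error, which was not quoted, is at most $0.02$.
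This conclusion does not depend on which local dynamics describes the polymer.

Two published results narrow the choice further.
For a transition tuned by independent quenched disorder, the finite-size correlation length exponent obeys\cite{CCFS} $\nu\ge2/d$.
If this applies to amorphous PPP, and $\eta\le0.04$ as in Table~\ref{tab}, then
\begin{equation}
2/3\le\nu\le0.69 .
\end{equation}
Only the XY and diluted Ising classes of the table remain.
Our bounds do not separate them.
If dynamic scaling is assumed in addition, the simulated\cite{HPV} value $z=2.35(2)$ gives $\zeta\approx0.90$ for the diluted Ising class, which favors XY.

The reported $z\nu=1.32$ is not an independent test.
It was extracted from $Y^2=(\sqrt{1+\Omega^2}+1)/2$, where $Y$ is the ratio of $T_1$ to its extrapolated fast-motion value and $\Omega$ is proportional to the relaxation time.
This relation means $\Omega=2Y\sqrt{Y^2-1}$.
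Where $T_1T^2$ levels off, $Y\propto(T-T_g)^{-\zeta}$.
The exponent of $\Omega$ therefore tends to $2\zeta=1.32$ by construction.

Second, suppose that the $\omega^{-1/2}$ law continues to low frequency, with an amplitude $A$ that stays bounded near $T_g$.
Equation~(\ref{decay}) becomes
\begin{equation}
\bar q(r)\le3A\sqrt D\,/\,r .
\label{oneoverr}
\end{equation}
If the law is known only above a frequency $\omega_1$, the same derivation gives this bound with $\bar\Phi(\omega_1)$ added, for $D/\omega_0\le r^2\le D/\omega_1$.

Equation~(\ref{oneoverr}) limits every kind of static order that affects the dipolar couplings.
A cooperative region with a fixed correlation $\bar q>0$ cannot grow without bound, along a chain or in any other geometry.
A critical point must have $d+\eta\ge3$, which excludes the two-dimensional Ising and XY classes and the three-dimensional Ising spin glass.

Conversely, each of the first four classes in Table~\ref{tab} forces $a\ge0.48$, with no one-dimensional motion.
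This makes an exact lower bound of a behavior already known from scaling theory, which gives $a=0.49$ for the XY class and accounts for the $\omega^{-1/2}$ law of Rb$_2$ZnCl$_4$.\cite{Kaufmann}
Noncritical diffusion along the chains remains a possible source of the dispersion in PPP, but the exponent $1/2$ does not identify it.

\section{Conclusion}

For local relaxational dynamics with detailed balance, the NMR spectral density bounds the static point-to-set correlation at every distance.
The bounds allow arbitrary disorder, and their zero-frequency constants are optimal.
They raise the general lower bound on the local correlation time of a glassy system from $\ell$ to $\ell^2$.
In three dimensions they give $\zeta\ge\nu(1-\eta)$ and $a\ge(1-\eta)/2$ from static scaling alone.

For PPP, the published temperature exponent, taken at face value, removes the Heisenberg alternative to the XY class.
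The published dispersion law, if it persists with bounded amplitude, forbids unbounded one-dimensional growth of a cooperative region.
These results do not prove that PPP has an XY critical point.
A measurement of the low-frequency plateau of the relaxation rate as a function of temperature would supply the exponent to which the bound directly applies.

\end{document}
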